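\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\fh}{\mathfrak h}
\newcommand{\hr}{\mathfrak h^{\rm reg}}
\newcommand{\fsl}{\mathfrak{sl}(2)}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sol}{Sol}
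\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\grad}{grad}

\title{Dunkl Transforms for Real Forms and a Stone--von Neumann Theorem for the Attractive Calogero--Moser System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite reflection group $W$ and every coupling $g<0$, we construct two unitary Dunkl transforms on the set of all real points of $\fh/W$. They diagonalize the attractive Calogero--Moser system and generate representations of the metaplectic group. When $g<-\frac14$, the rank is at least two and all reflections are conjugate, we prove that there are no other irreducible Schr\"odinger models of the spherical rational Cherednik algebra. The construction deforms the non-compact dual pairs $(\mathsf O(p,q),\mathsf{SL}(2,\R))$ attached to the involutions of $W$. We show that the resulting representations are tempered in rank at least two, and we obtain unitary modules for the spherical Dunkl angular momentum algebra that violate the Dirac inequality.
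\end{abstract}

\section{Introduction}

A finite reflection group $W$, acting on a Euclidean space $E$ of dimension $n$, gives rise to the Calogero--Moser operator
\begin{equation}\label{e:L}
L=\Delta-\sum_{\alpha>0}\frac{2g}{(\alpha,x)^2},\qquad g=k(k-1).
\end{equation}
Together with the squared norm, it generates a copy of $\fsl$ in the spherical rational Cherednik algebra. For $k\geq0$ this triple integrates to a unitary representation \cite{BKO} in which the Weyl element acts by the Dunkl transform \cite{D92,dJ}. The centralizer of the triple in the Cherednik algebra is the Dunkl angular momentum algebra of Feigin and Hakobyan \cite{FH}, and Ciubotaru and De Martino \cite{CDM} showed that the two algebras deform the Howe dual pair $(\mathsf O(n),\fsl)$. In \cite{CM}, Calvert and De Martino found a Dirac element with square $\Omega+1$, where the Casimir $\Omega$ is the angular Calogero--Moser Hamiltonian up to normalization. Hence $\Omega\geq-1$ on unitary modules of the angular momentum algebra.

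This theory leaves two questions open. The first is how to deform the \emph{non-compact} pairs $(\mathsf O(p,q),\mathsf{SL}(2,\R))$ of \cite{Ho}, given that an irreducible $W$ preserves no indefinite form on $E$. The second is how to quantize \eqref{e:L} when $g<-\frac14$. In that range the particles fall onto each other, and already on a half-line every self-adjoint extension breaks the scaling symmetry \cite{Ca,GTV}. The many-body extensions of \cite{BGG,FTF} are constructed outside this range.

In this paper we answer the two questions together. Let $\fh=E_\C$. We replace the Weyl chamber by the set $\cX\cong\R^n$ of \emph{all} real points of $\fh/W$. For the symmetric group, this means that two particles may collide and continue as a complex conjugate pair. The space $\cX$ is assembled from pseudo-Euclidean real forms of $\fh$, one for each conjugacy class of involutions of $W$. For all $W$ and all $g<0$ we construct two unitary operators $F_\pm$ on $L^2(\cX)$ that exchange the invariant polynomials with the Calogero--Moser integrals (see Theorem~\ref{t:unitary} and Proposition~\ref{p:schwartz}). The $\fsl$-triple then integrates to the metaplectic group, with no dependence on $g$ in the covering (see Theorem~\ref{t:weil}). For $g<-\frac14$ the enlargement of the chamber cannot be avoided (see Corollary~\ref{c:nogo}). If moreover $n\ge2$ and $W$ has a single class of reflections, that is, in types $A$, $D$, $E$, $H$ and $I_2(2l+1)$, then every Schr\"odinger model of finite multiplicity is a sum of copies of our two (see Theorem~\ref{t:svn}). This is an analogue of the Stone--von Neumann theorem. Lastly, for $n\geq2$ the spectrum of $\Omega$ consists of the half-line $(-\infty,-1]$ and of eigenvalues $j(j-2)$ with $j\in\frac n2+\Z$ (see Theorem~\ref{t:spectrum}).

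The conditions that join adjacent real forms are modelled on Harish-Chandra's matching conditions for invariant eigendistributions \cite{HC}, but here there is no Lie algebra to supply solutions. We observe that the conditions are the relations of the Lusztig--Vogan Hecke module on involutions \cite{LV,L12}, so that a theorem of Lusztig \cite{L16} solves them. The main point is then that the solution has no exponential growth on any real form. We prove this by a convexity argument that reduces it to one reflection (see Theorem~\ref{t:tempered}). No case-by-case analysis is used. We treat a single coupling constant throughout, and we do not prove that the multiplicity spaces in the deformed duality are irreducible.

The paper is organized as follows. Section~\ref{s:prelim} recalls the algebras and describes $\cX$ and the bispectral equations. Section~\ref{s:growth} contains three estimates for their solutions. We construct the kernel in Section~\ref{s:kernel} and study the transform in Section~\ref{s:transform}. Uniqueness is proved in Section~\ref{s:svn}. The last section returns to the angular momentum algebra and works out rank one.

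\section{Preliminaries}\label{s:prelim}

Let $R\subset E$ be the root system of $W$. We assume that it spans $E$ and that $(\alpha,\alpha)=2$ for all roots. We fix a chamber $C$, with length function $\ell$ and longest element $w_0$. The letter $s$ denotes a simple reflection and $\alpha_s$ its root. The form $(\cdot,\cdot)$ is extended bilinearly to $\fh$, while $|\cdot|$ is the Hermitian norm. Put
\[
\rho(x)=(x,x),\qquad d(x)=\min_\alpha|(\alpha,x)|,\qquad m(x)=\min(1,d(x)),
\]
and let $\hr=\{d>0\}$. We fix $g<0$ and a root $k$ of $k(k-1)=g$. Then $0<k<1$ or $\re k=\frac12$, and in both cases $\sin\pi k>0$. We write $u=e^{i\pi k}$ and $i^\mu=e^{i\pi\mu/2}$.

\subsection{The spherical algebra}

The rational Cherednik algebra $\mathsf H$ of \cite{EG} is generated by $W$, the coordinate functions and the commuting Dunkl operators
\[
\nabla_\xi=\partial_\xi-k\sum_{\alpha>0}\frac{(\alpha,\xi)}{(\alpha,x)}s_\alpha .
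\]
Its $W$-invariant elements act on invariant functions by differential operators, and these form the spherical subalgebra $e\mathsf He$. For a homogeneous invariant $p$, let $D_p$ be the operator defined by $p(\nabla)$. Then $D_\rho=L$ and, by \cite{He},
\begin{equation}\label{e:heckman}
D_p=\frac1{2^jj!}(\operatorname{ad}L)^j(p),\qquad j=\deg p .
\end{equation}
In particular the transpose of $D_p$ is $(-1)^{\deg p}D_p$.

\begin{Definition}
Let $\sB$ be the algebra of differential operators generated by $L$ and $\C[\fh]^W$. Let $*$ be the formal adjoint, that is, the anti-linear anti-involution fixing $L$ and the real invariants.
\end{Definition}

By \cite[Section~4]{BEG}, $\sB=e\mathsf He$ whenever the Hecke algebra with parameter $e^{2\pi ik}$ is semisimple. This covers all $g<-\frac14$ and all but finitely many other $g<0$. The elements $-\rho/2$, $L/2$ and $H=\sum x_j\partial_j+\frac n2$ span $\fsl\subset\sB$, with Casimir $\Omega=H(H-2)-\rho L$. The centralizer $\sB^{\fsl}$ lies in the spherical part $e\mathsf Ae$ of the Dunkl angular momentum algebra $\mathsf A=\mathsf H^{\fsl}$, and equals it when $\sB=e\mathsf He$.

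The group $\mathsf{SL}(2,\R)$ acts on $\mathsf H$ by linear substitutions of the pair $(x,-i\nabla)$. This action is generated by $\operatorname{ad}(i\rho)$ and $\operatorname{ad}(iL)$, so it preserves $\sB$. The Weyl element gives the $*$-automorphism
\[
\theta(p)=i^{\deg p}D_p,\qquad\theta(D_p)=i^{\deg p}p .
\]

\subsection{Real points}

Real basic invariants $p_1,\dots,p_n$ identify the set $\cX$ of real points of $\fh/W$ with $\R^n$. For an involution $w\in W$ (the identity is included), put
\[
E_w=\{x\in\fh\mid\bar x=wx\}=E^{w}\oplus iE^{-w},\qquad\rk w=\dim E^{-w},
\]
and write its elements as $x=x^++ix^-$. The regular part of $\cX$ is $\cX^\circ=W\backslash\bigsqcup_wE_w^{\rm reg}$, and $C$ is one of its components. We give $\cX^\circ$ the measure that is locally the Lebesgue measure of $E_w$, and put $\cD=C_c^\infty(\cX^\circ)$. On $E_w$ the operator $L$ is real and formally symmetric, of signature $(n-\rk w,\rk w)$. For $P\in\sB$ and $q\in C^\infty(\cX)$, the Leibniz rule in the coordinates $p_j$ gives a finite sum
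\begin{equation}\label{e:leibniz}
P\circ q=\sum_\mu q_\mu P_\mu,
\end{equation}
where the $q_\mu$ are derivatives of $q$ and the $P_\mu\in\sB$ are multiples of iterated commutators of $P$ with the $p_j$.

A root $\alpha$ is \emph{real} for $w$ if $w\alpha=\alpha$, \emph{imaginary} if $w\alpha=-\alpha$, and \emph{complex} otherwise. Complex roots vanish in codimension two in $E_w$. The other roots define \emph{walls}, which cut $E_w$ into \emph{chambers} $C^++iC^-$. The cone $C^-$ is simplicial, because the imaginary roots span $E^{-w}$. If $\alpha$ is real for $w$, then it is imaginary for $ws_\alpha$, and the two real forms share the wall $\alpha^\perp$. A point of a wall is \emph{general} if it lies on only one mirror. Near such a point write $x=x_0+\zeta\alpha$ with $x_0\in\alpha^\perp$. Then $(x_0,\zeta^2)$ are coordinates on $\cX$, and the two sides of the wall are $\zeta=r$ and $\zeta=ir$ with $r>0$.

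The map $\pr(x)=\re x+\im x$ sends every $E_w$ isomorphically onto $E$. The set $U=\pr^{-1}(C)$ is a convex open subset of $\hr$ containing $C$. We call $C_w=U\cap E_w$ the \emph{cell} of $w$. The cells, one for each involution, embed disjointly in $\cX^\circ$ and their union is dense.

\subsection{The bispectral equations}

For $\Phi=(\Phi_v)_{v\in W}$ consider the following system on $\hr\times\hr$:
\begin{equation}\label{e:KZ}
d\Phi_v=i\,\Phi_v\,d(x,vb)+k\sum_{\alpha>0}\Phi_{s_\alpha v}\,d\log(\alpha,x)+k\sum_{\alpha>0}\Phi_{vs_\alpha}\,d\log(\alpha,b).
\end{equation}
It is invariant under $W\times W$ and under the exchange $(x,b,v)\mapsto(b,x,v^{-1})$. With $\phi(v^{-1}x)=\Phi_v(x,b)$, the equations in $x$ say that $\nabla_\xi\phi=i(\xi,b)\phi$. So the system is flat in each variable. In the mixed curvature along $(\xi,\xi')$, the entry $(v,s_\alpha v)$ consists of the two terms $\pm ik(\alpha,\xi)(\alpha,v\xi')$, and they cancel. Hence the system is flat. Since $Z=\sum_{\alpha>0}s_\alpha$ is central, solutions satisfy $\Phi(tx,b)=\Phi(x,tb)$.

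For fixed $b$, the map $\Phi\mapsto\psi=\sum_v\Phi_v$ is an isomorphism onto the local solutions of
\begin{equation}\label{e:eigen}
D_p\psi=p(ib)\psi,\qquad p\in\C[\fh]^W,
\end{equation}
see \cite{Op}. The inverse is $\phi=f(\nabla)\psi$, where $f$ is a polynomial equal to $1$ at $ib$ and to $0$ on the rest of its orbit. We identify $\Phi$ with $\psi$. By symmetry, $\psi$ also satisfies \eqref{e:eigen} with $x$ and $b$ exchanged.

Let $\Sol$ be the space of solutions on $U\times U$. On $U$ we have $-\frac\pi4<\arg(\alpha_s,x)<\frac{3\pi}4$. Define $(T_s\psi)(x,b)=\psi(sx,b)$, where $\psi$ is continued to $sU$ across $\arg(\alpha_s,x)=\frac{3\pi}4$. This is an action of the Hecke algebra $\cH$ with relations $(T_s-u)(T_s+u^{-1})=0$, see \cite{Op}. For $x\in C$, the value $(T_v\psi)(x,b)$ is $\psi(v^{-1}x,b)$, continued through the tube $E+iC$. A commuting action of $\cH$ is defined in the variable $b$.

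Near a general point of a mirror, every solution has the form
\begin{equation}\label{e:frobenius}
\zeta^kA+\zeta^{1-k}A'\quad(k\neq\tfrac12),\qquad\zeta^{1/2}(A+A'\log\zeta)\quad(k=\tfrac12),
\end{equation}
with $A,A'$ holomorphic in $(x_0,\zeta^2,b)$. Indeed, the quadratic relation and the logarithmic poles of \eqref{e:KZ} give this form with meromorphic coefficients. The leading part $\frac12(\partial_\zeta^2-g\zeta^{-2})$ of $L$ excludes poles, and it shows that $A,A'$ are determined by their values at $\zeta=0$.

\section{Growth of solutions}\label{s:growth}

The first lemma is a variant of the asymptotic analysis of R\"osler and de Jeu \cite{RdJ}. Let $(\delta_v)$ be the standard basis of $\C^W$.

\begin{Lemma}\label{l:jost}
\begin{enumerate}
\item For $x,b\in C$, the amplitudes $a_v=\lim_{t\to\infty}e^{-it(x,vb)}\Phi_v(tx,b)$ exist locally uniformly, are independent of $(x,b)$, and define an isomorphism $\Sol\to\C^W$.
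\item Let $J$ have amplitude $\delta_1$. Then $T_vJ$ has amplitude $\delta_v$. So $\Sol$ is free over $\cH$ with generator $J$.
\item Let $sv>v$ and $b\in C$. Let $x=x_0+ir\alpha_s$, where $x_0$ is a general point of the wall $\alpha_s^\perp$ of $C$ and $r>0$ is small. Then $(T_vJ)(tx,b)$ decays exponentially as $t\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $b\in C$ and let $D=\operatorname{diag}(i(x,vb))$. Let $G$ be the matrix whose only non-zero entries are $G_{v,s_\alpha v}=ik/((\alpha,x)(\alpha,vb))$. The commutator $[dD,G]$ cancels the logarithmic terms of \eqref{e:KZ}. So for large $d(x)$ the function $\tilde\Phi=(1+G)^{-1}\Phi$ satisfies
\begin{equation}\label{e:gauge}
d\tilde\Phi=\big(dD+O(d(x)^{-2})\big)\tilde\Phi .
\end{equation}
For real $x$ the matrix $e^D$ is unitary. The error is integrable along rays in $C$, and its integral over $[tx,tx']$ tends to zero. This proves (1), except for the independence of $b$, which follows by symmetry.

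Suppose that $y+i\sigma b$ is regular for all $\sigma\ge0$. At $x=ty+i\sigma b$ we then have $d(x)\gtrsim t+\sigma$. The function $z(\sigma)=e^{-i(x,b)}\tilde\Phi(x)$ satisfies $z'=(\Lambda+V)z$, where $\Lambda=\operatorname{diag}((b,b-vb))\geq0$ and $V=O((t+\sigma)^{-2})$. The Volterra equation
\[
z(\sigma)=\delta_1-\int_\sigma^\infty e^{(\sigma-\sigma')\Lambda}V(\sigma')z(\sigma')\,d\sigma'
\]
gives the unique solution tending to $\delta_1$, and $z(0)=\delta_1+O(1/t)$. Any two such rays eventually run in $E+iC$ at bounded distance from each other, so by \eqref{e:gauge} they define the same solution $J$ on that tube. Continued down the ray, it satisfies
\[
J(ty,b)=e^{it(y,b)}(\delta_1+O(1/t)).
\]
Taking $y=v^{-1}x$ with $x\in C$ gives (2). For (3), note that $(\alpha_s,vb)>0$. Hence the rays from $y=v^{-1}(x_0+\zeta\alpha_s)$ are regular for small $\zeta\neq0$ with $0\leq\arg\zeta\leq\frac\pi2$, and they compute the branch $T_vJ$. At $\zeta=ir$ the exponential has modulus $e^{-tr(\alpha_s,vb)}$.
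\end{proof}

\begin{Definition}
The \emph{growth rate} of a non-zero local solution is
\[
h_\Phi(x,b)=\limsup_{t\to\infty}t^{-1}\log|\Phi(tx,b)|,
\]
where $\Phi$ is continued along the ray. It is positively homogeneous in each variable. We put $h_0=-\infty$.
\end{Definition}

\begin{Lemma}\label{l:rate}
Let $\Phi\neq0$. The following hold, and so do the statements with $x$ and $b$ exchanged.
\begin{enumerate}
\item $h_\Phi(x,b)$ is one of the numbers $-\im(x,vb)$.
\item Along a path in $\hr$, the function $h_\Phi(\cdot,b)$ changes by at most $|b|$ times the length of the path.
\item Along a segment in $\hr$, the function $h_\Phi(\cdot,b)$ is convex.
\item If $h_\Phi(x,b)\leq0$, then $|\Phi(tx,b)|\leq(2t)^N|\Phi(x,b)|$ for $t\geq1$, where $N$ depends only on $W$ and $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Along the ray, $\Phi'=(D+kZ/t)\Phi$ with $D=\operatorname{diag}(i(x,vb))$. So (1) is Perron's theorem on asymptotically constant systems \cite[Chapter~IV]{Co}. The logarithmic terms of \eqref{e:KZ} do not change when a path is dilated, so Gronwall's inequality gives (2).

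For (3), let $x(\sigma)$, $0\leq\sigma\leq1$, be a short segment and let $\mu\in\R$. The function $y(\sigma)=e^{-t\mu\sigma}\Phi(tx(\sigma),b)$ satisfies $y'=(tD_1+V(\sigma))y$, where $D_1$ is constant and diagonal and $\int\|V\|\leq\frac14$. Integrate the components with $\re D_1\leq0$ forwards from $0$ and the others backwards from $1$. This gives $\sup|y|\leq2|y(0)|+2|y(1)|$ for all $t$. Now take $\mu=h_\Phi(x(1),b)-h_\Phi(x(0),b)$ and let $t\to\infty$.

For (4), it suffices to bound the growth on $1\leq t\leq2$ and to apply the bound to the points $2^jx$. Let $\beta=\|kZ\|$. There is $a\in[0,6\beta|W|]$ such that no $\re D_v$ lies in $(a,a+6\beta)$. Let $P$ and $Q$ be the norms of the parts of $\Phi(tx,b)$ above and below this gap. For $t\geq1$,
\[
P'\geq(a+6\beta)P-\beta(P+Q),\qquad Q'\leq aQ+\beta(P+Q).
\]
If $P>Q$ at some time, then this inequality persists and $P$ grows exponentially, contrary to the assumption. So $P\leq Q$ and $Q'\leq(a+2\beta)Q$ for all $t\geq1$.
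\end{proof}

The next lemma says that for $g<0$ all solutions vanish at the mirrors. Put $\eta=\frac12\min(\re k,1-\re k)>0$.

\begin{Lemma}\label{l:holder}
For each $x\in E_w^{\rm reg}$ there is a unit vector $\xi\in E_w$ such that
\begin{equation}\label{e:ray}
|(\alpha,x+r\xi)|\gtrsim r+|(\alpha,x)|\qquad(\alpha\in R,\ r\geq0).
\end{equation}
Every solution, continued along this ray, satisfies
\[
|\psi(x,b)|+m(x)|d_x\psi(x,b)|\lesssim m(x)^\eta\,|\Phi(x+\xi,b)|.
\]
The constants are independent of $x$ and locally uniform in $b\in\hr$.
\end{Lemma}

\begin{proof}
Take $\xi$ in the chamber of $x$. Require that $|(\alpha,\xi)|\geq c$ for all roots, and that $(\alpha,\xi)$ have distance at least $c$ from the line $\R(\alpha,x)$ for all complex roots. These conditions remove a set of measure $O(c)$ from the unit sphere, so they can be met with a fixed $c>0$. They give $|(\alpha,x+r\xi)|\geq cr$, and \eqref{e:ray} follows. For $d(x)\geq1$ the estimate follows from Gronwall's inequality, so let $d(x)<1$.

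Let $(q_j)$ be a homogeneous basis of $\C[\fh]$ over $\C[\fh]^W$. It contains a constant and a basis of linear forms. By \eqref{e:eigen} and induction on the order, each derivative of $\psi$ is a combination of the $q_j(\partial)\psi$ whose coefficients are homogeneous polynomials in $b$ and the $(\alpha,x)^{-1}$. So the vector $y_j(r)=r^{\deg q_j}(q_j(\partial)\psi)(x+r\xi)$ satisfies $ry'=A(r)y$, where $A(r)$ is a fixed matrix polynomial in $\xi$, $rb$ and the $r/(\alpha,x+r\xi)$. It is bounded for $r\leq1$.

Fix a large $\Lambda$. Call $r\in[d(x),1/\Lambda]$ good if no $|(\alpha,x)|$ lies in $[r/\Lambda,\Lambda r]$. The other $r\in[d(x),1]$ form boundedly many intervals of bounded logarithmic length. For good $r$, the set $I=\{\alpha\mid|(\alpha,x)|<r/\Lambda\}$ is non-empty and contains all roots in its span. Moreover $A(r)=A_I(\xi)+O(1/\Lambda)$, where $A_I(\xi)$ is obtained by setting $b=0$ and replacing $r/(\alpha,x+r\xi)$ by $1/(\alpha,\xi)$ for $\alpha\in I$ and by $0$ otherwise.

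We claim that every eigenvalue $\mu$ of $A_I(\xi)$ has $\re\mu\geq2\eta$. Granting this, and taking $\Lambda$ large, we get $|y(r)|\lesssim(r/r')^\eta|y(r')|$ for $r<r'$ in a good interval. Hence $|y(d(x))|\lesssim d(x)^\eta|y(1)|$. On $0\leq r\leq d(x)$ we scale the derivatives by $d(x)$ instead of $r$ and lose only a bounded factor. Since $|y(1)|\lesssim|\Phi(x+\xi,b)|$, the lemma follows.

To prove the claim, set $b=0$ and translate $x$ to infinity in a generic direction orthogonal to $I$. Then $D_p$ tends to the operator defined by $p(\nabla^I)$, where $\nabla^I$ are the Dunkl operators of the parabolic subgroup $W_I$. Indeed, in a term of $p(\nabla)$, the first reflection outside $W_I$ contributes a factor that tends to zero. The matrix $A_I(\xi)$ describes the Euler operator on the solutions of the limiting system. So there is a non-zero $W_I$-invariant local function $\psi$, homogeneous of degree $\mu$, that is killed by $p(\nabla^I)$ for all $W$-invariant $p$ without constant term.

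Such a $\psi$ is killed by all homogeneous polynomials in $\nabla^I$ of large degree. Let $j$ be the largest degree for which the functions $q(\nabla^I)\psi$ are not all zero, and let $\tau$ be an irreducible $W_I$-module in their span. It occurs in the polynomials of degree $j$. Let $z$ be the scalar by which the sum $Z_I$ of the reflections of $W_I$ acts on $\tau$. The operator $\sum x_l\nabla^I_l=\sum x_l\partial_l-kZ_I$ kills $\tau$, so
\[
\mu=j+kz=(1-k)j+k(j+z).
\]
If $j=0$, then $\tau$ is trivial and $z\geq1$. It therefore remains to show that $j+z\geq0$, which does not involve $k$. Take $k=1$. The solutions of $\nabla^I\phi=0$ near a generic $W_I$-orbit form the regular representation, and those of type $\tau$ have degree $z$. Contracting them with a copy of $\tau$ in degree $j$ gives a non-zero invariant function of degree $j+z$, killed by all homogeneous polynomials in $\nabla^I$ of degree greater than $j$. For $k=1$ the potential vanishes, so \eqref{e:heckman} gives $D_p=p(\partial)$. The function is thus a polynomial, and $j+z\geq0$.
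\end{proof}

\section{The kernel and the Lusztig--Vogan module}\label{s:kernel}

\subsection{Matching conditions}

Fix a sign $\ep=\pm1$, and put $c_-=(2\sin\pi k)^{-1/2}$ and $c_+=-ic_-$. On the two-dimensional space of solutions of $\chi''=gr^{-2}\chi$ on $r>0$, define
\[
(\Gamma\chi)(r)=c_\ep\big(\chi(e^{i\pi/2}r)-\ep\,\chi(e^{-i\pi/2}r)\big).
\]
For $\ep=1$, the map $\Gamma$ multiplies $r^k$ by $2c_-\sin\frac{\pi k}2$ and $r^{1-k}$ by $2c_-\cos\frac{\pi k}2$. For $\ep=-1$ the two factors are exchanged. So $\Gamma$ has determinant one, also for $k=\frac12$ by continuity. By its definition it commutes with complex conjugation. If $\re k=\frac12$, both factors have modulus one.

\begin{Definition}
A smooth function $f$ on $\cX^\circ$ is \emph{matched} if, at each general point $x_0$ of each wall, there is a solution $\chi$ as above with
\[
f(x_0+r\alpha)=\chi(r)+O(r^2),\qquad f(x_0+ir\alpha)=(\Gamma\chi)(r)+O(r^2).
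\]
We require the $r$-derivatives of the errors to be $O(r)$, and all bounds to be locally uniform in $x_0$.
\end{Definition}

\begin{Proposition}\label{p:cells}
Let $\psi_w\in\Sol$ be given for each involution $w$, and fix $b\in U$. The functions $\psi_w(\cdot,b)|_{C_w}$ extend to a solution of \eqref{e:eigen} on $\cX^\circ$ if and only if
\begin{equation}\label{e:cross}
\psi_{sws}=T_s^{-1}\psi_w\qquad\text{whenever }sw\neq ws>w.
\end{equation}
The extension is matched if in addition
\begin{equation}\label{e:cayley}
\psi_{ws}=c_\ep(1-\ep T_s^{-1})\psi_w\qquad\text{whenever }sw=ws>w.
\end{equation}
\end{Proposition}

\begin{proof}
A point $x\in E_w$ with $\pr x=y$ equals $\frac{1+i}2y+\frac{1-i}2wy$. On the facet $(\alpha_s,y)=0$ of $C_w$ we thus have $(\alpha_s,x)=\frac{1-i}2(w\alpha_s,y)$. If $sw\neq ws>w$, then $w\alpha_s$ is a positive root other than $\alpha_s$, so this number is non-zero and has argument $-\frac\pi4$. Crossing the facet and applying $s$ leads to $C_{sws}$. Hence \eqref{e:cross} expresses analytic continuation across the facet. The cells and these facets cover $\cX^\circ$ up to codimension two, and solutions of a flat system extend across such a set.

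If $sw=ws>w$, then $\alpha_s$ is real and the facet lies in the wall between $C_w$ and $C_{ws}$. There $T_s^{-1}$ is the substitution $\zeta\mapsto e^{-i\pi}\zeta$. So \eqref{e:cayley} and \eqref{e:frobenius} give the matching on the facet. It extends to all general points by analyticity.
\end{proof}

The two relations are those of the Lusztig--Vogan module. We need the following part of a theorem of Lusztig, which was first proved in type $A$ by Hu and Zhang \cite{HZ}.

\begin{Theorem}[{\cite[Theorem~0.2(a)]{L16}}]\label{t:lusztig}
Consider the Hecke algebra of $W$ over $\mathbb Q(\mathbf u)$ with relations $(\mathbf T_s+1)(\mathbf T_s-\mathbf u^2)=0$. It contains elements $\mathbf Y_w$, indexed by the involutions, such that $\mathbf Y_1=\sum_v\mathbf u^{-\ell(v)}\mathbf T_v$ and
\[
\mathbf T_s\mathbf Y_w=\mathbf Y_{sws}\quad(sw\neq ws>w),\qquad
\mathbf T_s\mathbf Y_w=\mathbf u\mathbf Y_w+(\mathbf u+1)\mathbf Y_{ws}\quad(sw=ws>w).
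\]
\end{Theorem}

Every involution $w$ is reached from $1$ by a chain of steps as in \eqref{e:cross} and \eqref{e:cayley}. Choose such a chain, and let $Y_w\in\cH$ be the product of the corresponding operators $T_s^{-1}$ and $c_\ep(1-\ep T_s^{-1})$. It is invertible, since $u\neq\pm1$.

\begin{Corollary}\label{c:chain}
The element $Y_w\sum_v\ep^{\ell(v)}T_v$ does not depend on the chain.
\end{Corollary}

\begin{proof}
Each chain has $(\ell(w)-\rk w)/2$ steps of the first kind and $\rk w$ of the second. Put $\sigma_s=\mathbf u^{-1}\mathbf T_s$. By Theorem~\ref{t:lusztig}, applying the operators $\sigma_s$ and $\sigma_s-1$ along the chain to $\sum_v\sigma_v$ gives a fixed multiple of $\mathbf Y_w$. The equality of the results for two chains is an identity over $\Z[\mathbf u^{\pm1}]$. Specialize it by $\mathbf u\mapsto\ep u^{-1}$ and $\sigma_s\mapsto\ep T_s^{-1}$, and multiply on the right by $\ep^{\ell(w_0)}T_{w_0}$. This turns $\sum_v\sigma_v$ into $\sum_v\ep^{\ell(v)}T_v$.
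\end{proof}

\begin{Definition}\label{d:kernel}
Let $K_{1,1}=\sum_v\ep^{\ell(v)}T_vJ$. Let $K_{w,w'}\in\Sol$ be obtained from it by applying $Y_w$ in the variable $x$ and $Y_{w'}$ in the variable $b$. The kernel $K=K_\ep$ is the function equal to $K_{w,w'}$ on $C_w\times C_{w'}$.
\end{Definition}

By Lemma~\ref{l:jost}, $K_{1,1}$ is the solution asymptotic to $\sum_v\ep^{\ell(v)}e^{i(x,vb)}$ on $C\times C$. So it is symmetric in $x$ and $b$, and the same holds for $K$. By Corollary~\ref{c:chain} and Proposition~\ref{p:cells}, $K$ extends to a solution on $\cX^\circ\times\cX^\circ$ that is matched in each variable. No block $K_{w,w'}$ is zero.

\subsection{Temperedness}

Outside $C\times C$ most of the exponentials $e^{i(x,vb)}$ are unbounded, so the next result is the essential property of $K$.

\begin{Theorem}\label{t:tempered}
We have $h_K\leq0$ on $\cX^\circ\times\cX^\circ$. Moreover, there is $N$ such that, locally uniformly in $b\in\cX^\circ$,
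\begin{equation}\label{e:Kbound}
|K(x,b)|+m(x)|d_xK(x,b)|\lesssim(1+|x|)^Nm(x)^\eta .
\end{equation}
\end{Theorem}

\begin{proof}
Consider $h=h_K$ on the product of a chamber of $E_w$ and a chamber of $E_{w'}$. It is single valued, and the singular set has codimension two in each chamber. By Lemma~\ref{l:rate}(2,3), $h$ extends continuously to the product of the closed chambers and is convex in each variable. Being homogeneous, it is subadditive in each variable. It also satisfies
\begin{equation}\label{e:trivial}
|h(x,b)|\leq\max_v|\im(x,vb)|.
\end{equation}

We prove that $h\leq0$ by induction on $\rk w+\rk w'$. The case $w=w'=1$ follows from \eqref{e:trivial}. Near a general point of an imaginary wall, $K$ is a combination of two continuations of the kernel on a real form of smaller $\rk$, taken along arbitrarily short paths. By Lemma~\ref{l:rate}(2) and induction, $h\leq0$ at that point. By continuity, $h(x,b)\leq0$ whenever $x$ or $b$ lies on an imaginary wall.

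If $\rk w\geq2$, each point of $C^++iC^-$ is a sum of two points on imaginary walls of that chamber, so $h\leq0$. The same holds if $\rk w'\geq2$. If $\rk w=\rk w'=1$, then
\[
h(x,b)\leq h(x^+,b)+h(ix^-,b^+)+h(ix^-,ib^-).
\]
The points $x^+$ and $b^+$ lie on imaginary walls, and the last term vanishes by \eqref{e:trivial}.

By symmetry, only the case $\rk w=1$, $w'=1$ remains. Using $W$, we may assume that $b\in C$, that $w=s$ is simple and that the chamber contains $C_s$. By Lemma~\ref{l:rate}(1), the continuous function $h(x^++ir\alpha_s,b)/r$ of $x$ takes finitely many values, so it is constant on the chamber. On the other hand,
\[
K_{s,1}=c_\ep(1-\ep T_s^{-1})(1+\ep T_s)\sum_{sv>v}\ep^{\ell(v)}T_vJ=\ep c_\ep(u-u^{-1})\sum_{sv>v}\ep^{\ell(v)}T_vJ .
\]
Lemma~\ref{l:jost}(3) shows that the constant is negative. This completes the induction.

For \eqref{e:Kbound}, Lemma~\ref{l:holder} reduces us to a polynomial bound for the vector solution $\Phi$ at points $x$ with $d(x)\gtrsim1$ and $|x|\geq1$. Lemma~\ref{l:rate}(4) reduces this to a bound at $x'=x/|x|$, where $d(x')\gtrsim|x|^{-1}$. Gronwall's inequality along the ray \eqref{e:ray} gives $|\Phi(x',b)|\lesssim d(x')^{-N}|\Phi(x'+\xi,b)|$. The points $x'+\xi$ stay in a compact subset of $E_w^{\rm reg}$.
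\end{proof}

\section{The Dunkl transform and the metaplectic group}\label{s:transform}

\subsection{The Plancherel theorem}

For $\varphi\in\cD$ define
\[
(F\varphi)(x)=(F_\ep\varphi)(x)=(2\pi)^{-n/2}\int_{\cX^\circ}K(x,b)\varphi(b)\,db .
\]
Equations \eqref{e:eigen} in the two variables give
\begin{equation}\label{e:intertwine}
PF\varphi=F\theta(P)\varphi
\end{equation}
for the generators of $\sB$, and hence for all $P\in\sB$.

Let $\cS_0$ be the space of smooth functions $f$ on $\cX^\circ$ such that, for every $P\in\sB$, the function $Pf$ is matched and
\[
|Pf|+m\,|d(Pf)|\lesssim(1+|x|)^{-N}m^\eta\qquad\text{for all }N.
\]
It contains $\cD$ and is stable under $\sB$ and complex conjugation. Call $q\in C^\infty(\cX)$ a \emph{multiplier} if all its derivatives have polynomial growth. By \eqref{e:leibniz}, multipliers preserve $\cS_0$. By \eqref{e:Kbound} and \eqref{e:intertwine}, we have $F\cD\subset\cS_0$, the rapid decay coming from multiplication by invariants.

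\begin{Lemma}\label{l:green}
The operator $L$ is symmetric on $\cS_0$.
\end{Lemma}

\begin{proof}
Let $f,f'\in\cS_0$. On each $E_w$, the function $\overline{f'}Lf-fL\overline{f'}$ is the divergence of a vector field bounded by $m^{2\eta-1}$ times a rapidly decreasing function. Let $\Sigma\subset\fh$ be the set of points lying on at least two mirrors. It meets $E_w$ in finitely many subspaces of codimension at least two. Insert a Lipschitz cut-off that depends only on the distance to $\Sigma$, vanishes within distance $\delta$ and equals one beyond $2\delta$. Its gradient is $O(\delta^{-1})$, and the vector field has integral $O(\delta^{1+2\eta})$ over the support of the gradient. So the error is $O(\delta^{2\eta})$.

The remaining boundary terms lie at general points of the walls. The normal part of $\Delta$ is $\frac12\partial_r^2$ on the side $\zeta=r$ and $-\frac12\partial_r^2$ on the side $\zeta=ir$. So the two sides contribute, with opposite signs, the Wronskians of $(\chi,\overline{\chi'})$ and of $(\Gamma\chi,\overline{\Gamma\chi'})$, where $\chi,\chi'$ are the leading terms of $f,f'$. These agree because $\Gamma$ is real and has determinant one.
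\end{proof}

To normalize $F$ we compare it with the Euclidean Fourier transform $F^0$, of kernel $(2\pi)^{-n/2}e^{i(x,b)}$. We let $F^0$ act on the functions on $E$ that transform by $\ep^{\ell(v)}$, and identify these with $L^2(C)\subset L^2(\cX)$. A \emph{wave packet} with data $(y,\xi)\in E^{\rm reg}\times E^{\rm reg}$ is a family
\[
f_t(x)=\sum_v\ep^{\ell(v)}e^{it(\xi,vx)}\varphi(vx-ty),\qquad x\in C,
\]
where $\varphi\in L^2(E)$, possibly multiplied by scalars of modulus one. Then $F^0f_t$ is a wave packet with data $(-\xi,y)$.

\begin{Theorem}\label{t:unitary}
For every $W$, every $g<0$ and $\ep=\pm1$, the transform $F$ extends to a unitary operator on $L^2(\cX)$, with inverse $\bar F$. For every wave packet, $\|Ff_t-F^0f_t\|\to0$ as $t\to\infty$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{l:green} and \eqref{e:intertwine}, we have $\langle FP\varphi,F\varphi'\rangle=\langle F\varphi,FP^*\varphi'\rangle$ for $P\in\sB$ and $\varphi,\varphi'\in\cD$. Take $P=p_j$. Since the $p_j$ are coordinates, the kernel theorem shows that $\langle F\varphi,F\varphi'\rangle=\int\gamma\varphi\overline{\varphi'}$ for a distribution $\gamma$ on $\cX^\circ$. Now take $P=[L,p_j]=2\partial_{\grad p_j}+\Delta p_j$. This shows that $\gamma$ is killed by the vector fields $\grad p_j$, so it is locally constant. It is positive because no block of $K$ vanishes.

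Thus $F$ is bounded and $F^*F=\gamma$. As $K$ is symmetric, $F^*=\bar F$, and conjugation gives $FF^*=\gamma$. Hence $\gamma F=F\gamma$. Since no block of $K$ vanishes, $\gamma$ is constant. The statement on wave packets will show that $\gamma=1$.

To prove that statement we may take $\varphi\in C_c^\infty(E)$. By Lemma~\ref{l:jost}(1) and the identity $K(tx,tb)=K(t^2x,b)$, the difference $Ff_t-F^0f_t$ tends to zero uniformly within any fixed distance of the orbit of $-t\xi$. Moreover, \eqref{e:intertwine} gives
\[
\big\|(p_j-p_j(-t\xi))Ff_t\big\|=\gamma^{1/2}\big\|(\theta(p_j)-p_j(-t\xi))f_t\big\|=O(t^{\deg p_j-1}).
\]
The function $\sum_jt^{1-\deg p_j}|p_j(x)-p_j(-t\xi)|$ is bounded below by a multiple of the smaller of $t$ and the distance from $x$ to that orbit. So the norm of $Ff_t$ beyond distance $N$ is $O(1/N)$ for $t\geq N$. The same holds for $F^0f_t$, and the statement follows.
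\end{proof}

\subsection{The Schwartz space}

The self-adjoint operator $\hat L=-F\rho F^{-1}$ has the core $F\cD$, on which it equals $L$. By Lemma~\ref{l:green}, it is the closure of $L$ on $\cS_0$. It therefore commutes with complex conjugation, so also $\hat L=-F^{-1}\rho F$. Since $\cD\subset\cS_0$, it acts on its whole domain by the differential expression $L$.

\begin{Definition}
The \emph{Schwartz space} $\cS=\cS_\ep$ consists of the smooth functions $f$ on $\cX^\circ$ such that $Pf$ lies in the domain of $\hat L$ for all $P\in\sB$.
\end{Definition}

\begin{Proposition}\label{p:schwartz}
\begin{enumerate}
\item The space $\cS$ is a $*$-representation of $\sB$. It is stable under $F^{\pm1}$, multipliers and dilations, and \eqref{e:intertwine} holds on it.
\item The integrals $i^{\deg p_j}D_{p_j}$ are essentially self-adjoint on $\cS$. Their closures $F^{-1}p_jF$ commute strongly and have simple joint Lebesgue spectrum $\R^n$.
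\item Let $V$ be a bounded operator that maps $\cS_\ep$ into $\cS_{\ep'}$ and commutes with $\sB$. Then $V$ is a scalar, and $V=0$ if $\ep\neq\ep'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The generators $L$ and $p_j$ are symmetric on $\cS$, and $\cS\supset\cS_0$. Let $f\in\cS$. Pairing with $F\cD$ gives $\theta(P)F^{-1}f=F^{-1}Pf$ as distributions on $\cX^\circ$. The algebra $\sB$ contains elliptic operators, namely sums of suitable even powers of the $\theta(p_j)$. So $F^{-1}f$ is smooth. As $Pf$ lies in the domain of $\rho$, the function $F^{-1}Pf$ lies in that of $\hat L$. Hence $F^{-1}\cS\subset\cS$, and by conjugation $F\cS\subset\cS$.

Let $q$ be a multiplier and write $L\circ q=\sum q_\mu L_\mu$ as in \eqref{e:leibniz}. For $f'\in F\cD$ we have $\bar q_\mu f'\in\cS_0$, so
\[
\langle L(qf),f'\rangle=\sum_\mu\langle f,L_\mu^*(\bar q_\mu f')\rangle=\langle qf,Lf'\rangle .
\]
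Thus $qf$ lies in the domain of $\hat L$, and \eqref{e:leibniz} gives $qf\in\cS$. Dilations preserve $\cS_0$ and rescale $L$, so they preserve $\cS$. This proves (1). Part (2) follows because the $p_j$ are essentially self-adjoint on $\cD$.

In (3), $V$ commutes with the closures of the $p_j$, so it is multiplication by a function $a$. It commutes with the $[L,p_j]$, so $a$ is locally constant. The same applies to $F_{\ep'}^{-1}VF_\ep$, which gives $a(x)K_\ep(x,b)=K_{\ep'}(x,b)a'(b)$ with $a'$ locally constant. No block vanishes, and the blocks $K_{1,1}$ for the two signs are linearly independent. The claim follows.
\end{proof}

\begin{Theorem}\label{t:weil}
The unitary groups $e^{i\sigma\rho/2}$ and $e^{-i\sigma\hat L/2}$ generate a unitary representation $\omega=\omega_\ep$ of the metaplectic group $\mathsf{Mp}(2,\R)$ on $L^2(\cX)$. It preserves $\cS$ and commutes with $\sB^{\fsl}$. The non-trivial element of the kernel of $\mathsf{Mp}(2,\R)\to\mathsf{SL}(2,\R)$ acts by $(-1)^n$.
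\end{Theorem}

\begin{proof}
Write $\nu(\sigma)=e^{i\sigma\rho/2}$ and $\bar\nu(\sigma)=F\nu(\sigma)F^{-1}=e^{-i\sigma\hat L/2}$. These operators, $F$ and the unitary dilations preserve $\cS$. By conjugation they induce on $\sB$ the automorphisms given by the unipotent, Weyl and diagonal elements of $\mathsf{SL}(2,\R)$. By Proposition~\ref{p:schwartz}(3) they define a projective representation. It is continuous, since the products $\nu(\sigma_1)\bar\nu(\sigma_2)\nu(\sigma_3)$ parametrize an open subset of the group. By Bargmann's theorem it lifts to a representation $\omega$ of the universal cover. On the two unipotent subgroups, $\omega$ differs from $\nu$ and $\bar\nu$ by characters. These characters are invariant under dilations and hence trivial.

A generator of the kernel of the covering acts by $(\nu(1)\bar\nu(1)\nu(1))^4$, and this operator is a scalar. Apply it to a wave packet with generic data. The operator $\nu(1)$ changes the data $(y,\xi)$ to $(y,\xi+y)$, so all the intermediate data are regular. By Theorem~\ref{t:unitary}, the scalar is unchanged if $F$ is replaced by $F^0$. For the ordinary oscillator representation it equals $e^{\pi i(\rho-\Delta)}=(-1)^n$.
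\end{proof}

The conjugates of $i\rho$ span the Lie algebra, so $\cS$ consists of smooth vectors. Being dense and invariant, it is a core for the generators and for the Casimir \cite{Po}. In particular $\Omega$ is essentially self-adjoint on $\cS$. The confined Hamiltonian $\frac12(\rho-L)$ generates the compact subgroup, so its spectrum lies in $\frac n2+\Z$ for every $g<0$.

\section{A Stone--von Neumann theorem}\label{s:svn}

\begin{Definition}\label{d:model}
A \emph{Schr\"odinger model} of $\sB$ is a triple $(\cL,\mathcal E,\cF)$ with the following properties.
\begin{enumerate}
\item $\cL$ is a unitary local system of finite rank on $\cX^\circ$. The rank may depend on the component and may be zero.
\item $\mathcal E$ is a space of smooth square integrable sections that contains the compactly supported ones. It is stable under $\sB$ and $C_c^\infty(\cX)$, and $L$ is symmetric on it.
\item $\cF$ is a unitary operator on $L^2(\cX^\circ,\cL)$ with $\cF\mathcal E=\mathcal E$ and $P\cF=\cF\theta(P)$ on $\mathcal E$ for all $P\in\sB$.
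\end{enumerate}
\end{Definition}

For $k\geq0$, the usual Dunkl transform on invariant functions is such a model, with $\cL$ supported on $C$. By Section~\ref{s:transform}, the triples $(\C,\cS_\pm,F_\pm)$ are models. They are irreducible and inequivalent in the sense of Proposition~\ref{p:schwartz}(3).

In this section $g<-\frac14$, so that $\sB=e\mathsf He$ and $u=i\lambda$ with $\lambda>0$, $\lambda\neq1$. Let $e_s,e_s'\in\cH$ be the idempotents on which $T_s$ acts by $u$ and $-u^{-1}$. They select the two terms in \eqref{e:frobenius}. Fix a model, and let $\cL_w$ be the space of flat sections over $C_w$. For a matrix of solutions, $h$ denotes the largest growth rate of an entry.

\subsection{The kernel of a model}

\begin{Lemma}\label{l:modelkernel}
The distribution kernel $\cK$ of $\cF$ on $\cX^\circ\times\cX^\circ$ is a solution of \eqref{e:KZ}. Its blocks $\cK_{w,w'}\in\Hom(\cL_{w'},\cL_w)\otimes\Sol$ satisfy \eqref{e:cross}, with the fibres identified by parallel transport. Moreover $h_{\cK}\leq0$.
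\end{Lemma}

\begin{proof}
The kernel satisfies \eqref{e:eigen} in $x$. So locally $\cK=\sum_l\psi_l(x,b)a_l(b)$, where the $\psi_l$ form a basis of solutions of \eqref{e:KZ} and the $a_l$ are distributions. Both $\cK$ and the $\psi_l$ satisfy $P_x\psi=\theta(P)^{\rm t}_b\psi$ for all $P\in\sB$. Taking $\theta(P)=[L,p_j]$ shows that the $a_l$ are constant. The relation \eqref{e:cross} follows as in Proposition~\ref{p:cells}.

Fix $(x,b)$. The vector $(q_j(\partial_x)\cK)_j$ from the proof of Lemma~\ref{l:holder} is related to $\Phi$ by a matrix that has polynomial growth near $(tx,b)$, together with its inverse and its derivatives. So this vector varies by a small fraction of its norm on a ball of radius $t^{-N}$ about $(tx,b)$, if $N$ is large. Pair it with a product of two bump functions supported in that ball. Since $\|\cF\|=1$, its norm is bounded by a power of $t$.
\end{proof}

\begin{Lemma}\label{l:glue}
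If $sw=ws>w$, there are partial isometries $V,V'\colon\cL_w\to\cL_{ws}$ such that, for all $w'$,
\[
\cK_{ws,w'}=(i^{-k}Ve_s+i^{k-1}V'e_s')\cK_{w,w'} .
\]
The map $V$ is isometric on the span of the values of $e_s\cK_{w,w'}$, and $V'$ on that of $e_s'\cK_{w,w'}$.
\end{Lemma}

\begin{proof}
Fix a point $x_0$ in the interior of the common facet of $C_w$ and $C_{ws}$. Let $\mathcal E'\subset\mathcal E$ be spanned by the sections $q\,\cF\varphi$, with $\varphi$ compactly supported in $\cX^\circ$ and $q\in C_c^\infty(\cX)$ supported near $x_0$. By \eqref{e:leibniz}, it is stable under $\sB$. By \eqref{e:frobenius}, each $f\in\mathcal E'$ has leading terms $r^kA_\pm(f)+r^{1-k}A'_\pm(f)$ on the two sides. We have $\overline{r^k}=r^{1-k}$. Since $q$ is arbitrary, Green's formula and the symmetry of $L$ give, at $x_0$,
\[
\langle A_+(f_1),A_+(f_2)\rangle-\langle A'_+(f_1),A'_+(f_2)\rangle=\langle A_-(f_1),A_-(f_2)\rangle-\langle A'_-(f_1),A'_-(f_2)\rangle .
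\]
Commuting $L$ with the local coordinates $(x_0,\zeta^2)$ shows that $\mathcal E'$ is stable under $r\partial_r$ and under derivatives along the wall. Replacing $f_1$ by $r\partial_rf_1$ multiplies $A_\pm$ by $k$ and $A'_\pm$ by $1-k$. So the unprimed and the primed inner products agree separately. Hence $A_-=VA_+$ and $A_-'=V'A_+'$ at $x_0$, for partial isometries $V,V'$ that are isometric on the values taken by $A_+$ and $A_+'$. The same statements hold for all derivatives along the wall. For $f=\cF\varphi$ the coefficients are analytic, so the statements hold on the whole facet. The two terms of \eqref{e:frobenius} are determined by their leading coefficients, and the lemma follows.
\end{proof}

\begin{Corollary}\label{c:nogo}
Let $g<-\frac14$ and let $W$ be arbitrary. In a non-zero Schr\"odinger model, $\cL$ is non-zero on every component of $\cX^\circ$. In particular no model is supported on the Weyl chamber.
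\end{Corollary}

\begin{proof}
By \eqref{e:cross} and Lemma~\ref{l:glue}, if $\cK_{w,w'}$ vanishes for one $w$, it vanishes for all $w$.
\end{proof}

Call a solution \emph{pure} at a wall if its term $\zeta^kA$ in \eqref{e:frobenius} vanishes.

\begin{Lemma}\label{l:pure}
Let $b\in C$, and let $\Psi$ be a solution of \eqref{e:eigen} with $h_\Psi\leq0$. Then $\Psi=0$ in each of the following cases.
\begin{enumerate}
\item $\Psi$ is defined on $C_s$ near a general point of the wall shared with $C$, and is pure there.
\item $\Psi$ is a section of $\cL$ over a component of $\cX^\circ$ other than $C$, and is pure at all imaginary walls.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $\Psi\neq0$, and regard $h=h_\Psi$ as an invariant function on the real form. Continuing a pure solution halfway round the mirror of $\alpha$ gives a multiple of $\Psi\circ s_\alpha$. A segment that crosses the imaginary wall at a general point becomes regular after translation by a small real multiple of $\alpha$. By Lemma~\ref{l:rate}(2,3), $h$ is therefore convex across the wall. In case (2) it follows that $h$ is convex on $C^++iE^{-w}$. In both cases,
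\[
0=2h(x^+)\leq h(x^++ix^-)+h(x^+-ix^-)\leq0,
\]
so $h=0$. But $b$ is regular, so for generic $x$ none of the numbers $(x^-,vb)$ vanishes. This contradicts Lemma~\ref{l:rate}(1).
\end{proof}

\subsection{Classification}

\begin{Theorem}\label{t:svn}
Let $g<-\frac14$ and $n\geq2$, and suppose that all reflections of $W$ are conjugate. For every Schr\"odinger model there are finite-dimensional Hilbert spaces $M_\pm$ and a flat unitary trivialization $\cL\cong M_+\oplus M_-$ in which
\[
\mathcal E\subset(\cS_+\otimes M_+)\oplus(\cS_-\otimes M_-),\qquad\cF=(F_+\otimes a_+)\oplus(F_-\otimes a_-),
\]
with constant unitary matrices $a_\pm$. The operator $L$ is essentially self-adjoint on $\mathcal E$.
\end{Theorem}

\begin{proof}
\emph{Step 1: reflection matrices.} Put $M=\cL_1$ and write $\cK_{1,1}=\sum_vA_vT_vJ$ with $A_v\in\End M$. By Lemma~\ref{l:glue},
\[
\cK_{s,1}=\sum_{sv>v}(G_ve_s+G'_ve_s')T_vJ,\quad G_v=i^{-k}V(A_v+uA_{sv}),\quad G_v'=i^{k-1}V'(A_v-u^{-1}A_{sv}).
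\]
Subtract $\sum G_vT_vJ$, which decays by Lemma~\ref{l:jost}(3). The difference is pure, so Lemma~\ref{l:pure}(1) gives $G_v=G_v'$. For $m_v\in M$, put $a=\sum A_vm_v$ and $a'=\sum A_{sv}m_v$, with sums over $sv>v$. The isometry statement of Lemma~\ref{l:glue} gives
\[
\lambda^{-1}|a+i\lambda a'|^2=\lambda\,|a+i\lambda^{-1}a'|^2 .
\]
The cross terms cancel, so $|a|=|a'|$. In particular all the $A_v$ have the same kernel. A vector in this kernel is killed by every $\cK_{w,1}$, so it is zero because $\cF$ is injective. Thus the $A_v$ are invertible, and $A_{sv}=R_sA_v$ for $sv>v$, with unitary matrices $R_s$ independent of $v$. These satisfy the braid relations, and we write $A_v=R_vA_1$. We obtain
\begin{equation}\label{e:Ks}
\cK_{s,1}=N_s\sum_{sv>v}R_vA_1T_vJ,\qquad N_s=i^{-k}V(1+uR_s).
\end{equation}
The map $N_s$ is injective, since $|u|\neq1$.

\emph{Step 2: rank two.} Let $s,s'$ be simple reflections such that $ss'$ has odd order $2l+1\geq3$. Let $v_j=s'ss'\cdots$ and $v_j'=ss's\cdots$ have $j$ letters. The longest element of $\langle s,s'\rangle$ is reached from $s$, and also from $s'$, by $l$ steps \eqref{e:cross}. Identify the fibres along these steps, and keep in \eqref{e:Ks} only the terms with $v\in\langle s,s'\rangle$. This gives
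\[
N_s\sum_{j=0}^{2l}R_{v_j}T_{v_l}^{-1}T_{v_j}=N_{s'}\sum_{j=0}^{2l}R_{v'_j}T_{v'_l}^{-1}T_{v'_j}.
\]
Put $\kappa=u-u^{-1}$, so that $T_s^{-1}=T_s-\kappa$, and put $Q=R_{v_{2l}}=(R_{s'}R_s)^l$. Comparing the coefficients of $T_z$ for $z=v_l^{-1}v_{2l}$ and for $z=v_l^{-1}v_{2l-1}$, we find
\[
N_sQ=N_{s'},\qquad N_s(QR_s^{-1}-\kappa)=N_{s'}(R_s-\kappa).
\]
Hence $Q^{-1}=1-\kappa^{-1}(R_s-R_s^{-1})$. Now $\kappa=i(\lambda+\lambda^{-1})$ is imaginary and $|\kappa|>2$. So the unitary matrix $Q^{-1}$ is positive, and $Q=1$. It follows that $R_s^2=1$, and the braid relation $QR_{s'}=R_sQ$ gives $R_s=R_{s'}$.

Since all reflections are conjugate, any two simple reflections are joined by a path of odd bonds. So all the $R_s$ equal one involution. Let $M_\pm$ be its eigenspaces, and now let $K$ denote the $\End M$-valued kernel that acts by $K_\pm$ on $M_\pm$. We have shown that $\cK_{1,1}=K_{1,1}A_1$.

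\emph{Step 3: the blocks $\cK_{w,1}$.} The zeros of the Poincar\'e polynomial of $W$ are roots of unity, and $|u|\neq1$. So $\cH$ has a central idempotent $e_0$ for the character $T_s\mapsto u$, and $\sum_v(\pm u)^{\ell(v)}\neq0$. Hence $e_0K_{w,1}$ is an invertible matrix times $e_0J$. Define $a_w\in\Hom(M,\cL_w)$ by
\[
e_0\cK_{w,1}=a_w\,e_0K_{w,1}A_1 .
\]
By \eqref{e:cross}, the $a_w$ form a flat section $a$ of $\Hom(M,\cL)$, with $a_1=1$. If $sw=ws>w$, then $e_sK_{ws,1}=i^{-k}\tau e_sK_{w,1}$, where $\tau$ is the unitary matrix given on $M_\pm$ by the eigenvalue of $\Gamma$ on $r^k$. Applying $e_0$ in Lemma~\ref{l:glue} gives $a_{ws}\tau=Va_w$, with $V$ isometric on the image of $a_w$. So all the $a_w$ are isometries.

We claim that $\cK_{w,1}=a_wK_{w,1}A_1$, and argue by induction on $\rk w$. If the identity holds for $w$ and $sw=ws>w$, then
\[
e_s\cK_{ws,1}=i^{-k}Va_w\,e_sK_{w,1}A_1=a_{ws}\,e_sK_{ws,1}A_1 .
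\]
So on a component of the next value of $\rk$, the difference $\cK-aKA_1$ is pure at all imaginary walls. It has $h\leq0$ by Theorem~\ref{t:tempered} and Lemma~\ref{l:modelkernel}. By Lemma~\ref{l:pure}(2) it vanishes.

\emph{Step 4: conclusion.} The transpose of $\cF$ defines a model on the conjugate local system. So the induction of Step~3 can be run in the second variable. It gives a flat section $a'$ of $\Hom(\cL,M)$ with $\cK_{1,w'}=K_{1,w'}a'_{w'}$. By \eqref{e:cross} and Lemma~\ref{l:glue}, $\cK_{w,w'}$ is obtained from $\cK_{1,w'}$ by an operator in the first variable that does not depend on $w'$. This operator sends $K_{1,1}$ to $a_wK_{w,1}$ and commutes with operations in the second variable. Therefore $\cK=aKa'$, that is, $\cF=aFa'$ with $F=F_+\oplus F_-$.

Since $\cF$ is surjective, the isometry $a$ is unitary. Use it to trivialize $\cL$. Then $a'$ is a locally constant unitary matrix, and $\mathcal E$ contains the core $F(\cD\otimes M)$ of $\hat L$. As $L$ is symmetric on $\mathcal E$, its closure is $\hat L$, and the inclusion for $\mathcal E$ follows. Both $F$ and $Fa'$ conjugate $\hat L$ to $-\rho$, so $a'$ commutes with $\hat L$ and preserves the Schwartz space. By Proposition~\ref{p:schwartz}(3), $a'$ is constant and preserves $M_\pm$.
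\end{proof}

\section{The angular Hamiltonian and an example}\label{s:angular}

We return to arbitrary $W$ and $g<0$.

\begin{Theorem}\label{t:spectrum}
Let $n\geq2$. Then $\omega$ is contained in a multiple of the regular representation of $\mathsf{Mp}(2,\R)$. The spectrum of $\Omega$ is the union of $(-\infty,-1]$ and a set of eigenvalues $j(j-2)$ with $j\in\frac n2+\Z$, $j>1$. If $n\geq3$, then infinitely many discrete series occur in $\omega$ with infinite multiplicity.
\end{Theorem}

\begin{proof}
Let $\varphi,\varphi'\in\cD$ be supported in $\{\rho\neq0\}$, and put $c(\gamma)=\langle\omega(\gamma)\varphi,\varphi'\rangle$. Let $(\gamma_{jl})\in\mathsf{SL}(2,\R)$ be the substitution defined by $\gamma$, so that
\[
Q:=\omega(\gamma)^{-1}\rho\,\omega(\gamma)=(\gamma_{11}x-i\gamma_{12}\nabla)^2,\qquad-\omega(\gamma)^{-1}L\,\omega(\gamma)=(\gamma_{21}x-i\gamma_{22}\nabla)^2 .
\]
Suppose that $\beta=(1+|\gamma_{12}|)/|\gamma_{11}|\leq1$. On the support of $\varphi$, the operator $\gamma_{11}^{-2}Q$ differs from $\rho$ by a differential operator with coefficients $O(\beta)$. A finite Neumann series gives $\varphi=\gamma_{11}^{-2N}Q^N\varphi_N+O(\beta^N)$, with $\varphi_N$ bounded in $\cD$. Moving $Q^N$ to the other side, where it becomes $\rho^N$, we get $c(\gamma)=O(\beta^N)$ for all $N$. The same argument, applied to $L$ and to $\gamma^{-1}$, gives this bound with $\beta$ replaced by $(1+|\gamma_{22}|)/|\gamma_{21}|$ and by $(1+|\gamma_{12}|)/|\gamma_{22}|$. Hence, for any $\delta>0$, the function $c$ decays faster than all powers of $\|\gamma\|$ on the set $|\gamma_{12}|\leq\|\gamma\|^{1-\delta}$.

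If $\gamma_{12}\neq0$, then up to a scalar $\omega(\gamma)$ is a product of $F^{\pm1}$, a dilation and two operators $\nu(\sigma)$. Its kernel has modulus $(2\pi|\gamma_{12}|)^{-n/2}|K(x/|\gamma_{12}|,b)|$. By \eqref{e:Kbound}, $c(\gamma)=O(|\gamma_{12}|^{-n/2-\eta})$ for $|\gamma_{12}|\geq1$. Altogether $c(\gamma)=O(\|\gamma\|^{-1-\eta/2})$, which is square integrable. These $\varphi$ are dense, so $\omega$ embeds in a multiple of the regular representation. By the Plancherel formula \cite{Pu} and Theorem~\ref{t:weil}, only two kinds of representations can occur. They are the principal series, on which $\Omega\leq-1$, and the discrete series of extremal weight $\pm j$ with $j>1$, $j\in\frac n2+\Z$, on which $\Omega=j(j-2)$.

For the remaining statements, consider the Lorentzian space $E_s$. Choose null vectors $y,y'\in E_s$ with $y$ regular and $(y,y')=1$. Let $b_t$ be the isometry that multiplies $y$ by $t$ and $y'$ by $t^{-1}$ and fixes their orthogonal complement. For $\varphi$ smooth and compactly supported in the half-space $(x,y')>0$, put $\varphi_t=\varphi\circ b_t^{-1}$. For large $t$, its support lies in a small cone about $y$ that embeds in $\cX^\circ$, and the potential is $O(t^{-2})$ on it. Thus $\varphi_t\to0$ weakly, $(\rho-L)\varphi_t$ stays bounded, and $\|\Omega\varphi_t-(\Omega^0\varphi)_t\|\to0$, where $\Omega^0$ is the Casimir for $g=0$.

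The half-space contains a component of $\{\rho<0\}$. There $\Omega^0$ is the Laplacian of hyperbolic $(n-1)$-space plus $n(n-4)/4$, with spectrum $(-\infty,-1]$. By Weyl's criterion this half-line lies in the spectrum of $\Omega$. If $n\geq3$, the hyperboloid $\rho=1$ has spacelike directions, so $\langle\Omega^0\varphi,\varphi\rangle$ is arbitrarily large for suitable unit vectors $\varphi$. Suppose that all discrete series with $\Omega>N\geq0$ had finite multiplicity. On each of their isotypic components $\rho-L$ has compact resolvent, so the projection of $\varphi_t$ tends to zero. Since $\|\Omega\varphi_t\|$ is bounded, we would get $\limsup\langle\Omega\varphi_t,\varphi_t\rangle\leq N$, a contradiction.
\end{proof}

\begin{Corollary}
Let $n\geq3$. For infinitely many $j\in\frac n2+\Z$, the multiplicity space in $\omega$ of a discrete series of extremal weight $\pm j$ contains a dense, infinite-dimensional unitary $\sB^{\fsl}$-module, on which $\Omega=j(j-2)$.
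\end{Corollary}

\begin{proof}
Let $\Pi$ be the projection onto the extremal weight vectors of the isotypic component. It lies in the von Neumann algebra generated by $\omega$. So $\langle\Pi Pf,f'\rangle=\langle\Pi f,P^*f'\rangle$ for $P\in\sB^{\fsl}$ and $f,f'\in\cS$. Hence $P\cdot\Pi f=\Pi Pf$ is a well-defined $*$-representation on $\Pi\cS$.
\end{proof}

\begin{Remark}
On unitary $\mathsf A$-modules the Dirac element of \cite{CM} is self-adjoint and has square $\Omega+1$. Theorem~\ref{t:spectrum} shows that the resulting inequality $\Omega\geq-1$ fails for the unitary module $\cS$ of the spherical algebra. On the spectrum of $\Omega$, the square roots of $\Omega+1$ are imaginary or lie in $\frac n2+\Z$, whatever the coupling.
\end{Remark}

\begin{Example}
Let $n=1$, so that $\cX=\R$ is the union of a real and an imaginary half-line. Put $z=|(x,b)|$, and take $\ep=1$ and $k\neq\frac12$. In terms of the Bessel functions $\mathrm J_\mu$ and $\mathrm K_\mu$,
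\[
K_{1,1}=\frac{\sqrt{2\pi z}}{\cos\pi k}\Big(\cos\tfrac{\pi k}2\,\mathrm J_{k-\frac12}(z)-\sin\tfrac{\pi k}2\,\mathrm J_{\frac12-k}(z)\Big),\qquad
K_{s,1}=2\sqrt{\frac{z\sin\pi k}{\pi}}\;\mathrm K_{k-\frac12}(z).
\]
The block $K_{s,s}$ is obtained from $K_{1,1}$ by exchanging $\cos\frac{\pi k}2$ and $\sin\frac{\pi k}2$. Here $\Omega=g-\frac34$, and we recover the classical Kirillov models of the genuine principal series ($g\leq-\frac14$) and complementary series ($-\frac14<g<0$) of $\mathsf{Mp}(2,\R)$; compare \cite{BM}. In rank one, the other principal series of the universal cover give a continuous family of further models. Step~2 of the proof of Theorem~\ref{t:svn} shows that a single odd bond removes this freedom.
\end{Example}

\end{document}
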